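\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thmin}{Theorem}
\renewcommand{\thethmin}{\Alph{thmin}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ss}{\mathbb S}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the connectedness theorem for codimension one foliations on a closed $3$-manifold}
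\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eynard-Bontemps proved that the smooth foliations in any homotopy class of plane fields on a closed oriented $3$-manifold form a nonempty connected set. We give a short proof. Its main step pulls a family of plane fields back by an explicit map whose Jacobian vanishes outside small boxes. This replaces the triangulations and derivative estimates of the original argument. The required approximation of commuting diffeomorphisms is proved directly.
\end{abstract}

Let $M$ be a closed oriented $3$-manifold. We write $\PP(M)$ for the space of smooth transversely oriented plane fields on $M$, with the $C^\infty$ topology, and $\FF(M)$ for the subspace of integrable ones, which we call foliations. Wood \cite{Wo} and Thurston \cite{Th2} showed that $\FF(M)$ meets every component of $\PP(M)$, and Larcanch\'e \cite{La} joined nearby taut foliations by paths of foliations. The general result is due to Eynard-Bontemps \cite{EB}.

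\begin{thmin}\label{t:main}
The inclusion $\FF(M)\hookrightarrow\PP(M)$ induces a bijection between the sets of connected components.
\end{thmin}

The only earlier proof we know is the original one, which also relies on a separate paper of Bonatti and Eynard-Bontemps \cite{BE}. The proof below uses no result proved in either paper. Besides textbook facts, it quotes only classical theorems that are also needed there. They are stated as Theorems \ref{t:herman}, \ref{t:tori} and \ref{t:szekeres}. As in \cite{EB}, the conclusion concerns connected components: we do not prove the analogue for path components.

\subsection*{The earlier method}

Thurston \cite{Th2} makes a plane field integrable near the $2$-skeleton of a triangulation in general position. This leaves one hole in each $3$-simplex. He enlarges the holes to solid tori along transverse arcs and then fills these tori. Schweitzer \cite{Sc} found a filling which, as Larcanch\'e \cite{La} observed, depends continuously on the data.

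To run this process along a path, \cite{EB} has to overcome two difficulties. First, a fixed triangulation does not stay in general position. This is handled by a long quantitative induction adapted from Eliashberg \cite{El}. Second, the process changes the two ends of the path. They must therefore be put in a special form beforehand, by a perturbation based on \cite{BE} followed by a sequence of deformations.

\subsection*{Outline of the proof of Theorem \ref{t:main}}

Throughout, ``transverse'' means positively transverse for curves and vector fields, and a \emph{closed transversal} is an embedded transverse circle. We use freely that in dimension $3$ a piecewise smooth transverse loop through a point can be perturbed into a closed transversal through that point.

The \emph{defect} of a plane field $\xi=\ker\alpha$ is the closure of the set where $\alpha\wedge d\alpha\ne0$. For a family $(\xi_t)$, it is the closure of the set of pairs $(t,p)$ at which $\alpha_t\wedge d\alpha_t\neq0$. We call a path $(\xi_t)$ \emph{admissible} if, for every $(t,p)$ in its defect, $p$ lies on a closed transversal of $\xi_t$. Concatenations of admissible paths are admissible.

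\begin{thmin}\label{t:admissible}
Two foliations joined by an admissible path of plane fields are joined by a path of foliations.
\end{thmin}

This is proved in Sections \ref{s:filling} and \ref{s:admissible}. The idea is that pulling back by a smooth map, singular or not, preserves integrability, and even creates it wherever the Jacobian vanishes. We use this to confine the defect to small boxes that are vertical for a volume preserving flow. Poincar\'e recurrence then closes the boxes up into solid tori. The ends of the path are never touched.

Next, call a foliation \emph{tame} if it is invariant under translations of $\T^2$ near each torus leaf, and these leaves are isolated (Definition \ref{d:tame}). Sections \ref{s:tame} and \ref{s:density} prove the following two statements.

\begin{thmin}\label{t:tame}
Two tame foliations that are homotopic as plane fields are joined by an admissible path.
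\end{thmin}

\begin{thmin}\label{t:density}
Tame foliations are dense in $\FF(M)$.
\end{thmin}

Theorem \ref{t:main} follows. A component $\mathcal C$ of $\PP(M)$ is open and path-connected, and it contains a foliation by Wood's theorem, which is reproved in Remark \ref{r:wood}. By Theorems \ref{t:admissible} and \ref{t:tame}, the tame foliations in $\mathcal C$ lie in a single path component of $\FF(M)$. By Theorem \ref{t:density}, this path component is dense in $\mathcal C\cap\FF(M)$, which is therefore connected.

\medskip
\noindent\textbf{Sources.} The search for a dense path-connected subset follows \cite{EB}. So do the siphon argument (Lemma \ref{l:siphon}) and the change of slope near a torus leaf (Lemma \ref{l:unroll}), and tame foliations are a variant of the neat foliations of that paper. Section \ref{s:filling} is the Schweitzer--Larcanch\'e construction. The map of Lemma \ref{l:model} is modelled on Thurston's fragmentation technique \cite{Th1,Na}. Building volume preserving fields from closed transversals goes back to Sullivan \cite{Su}. Lemma \ref{l:flat} is a local form of the main approximation result of \cite{BE}, and its proof uses ideas from there and from Sergeraert \cite{Se}. What we believe to be new is Theorem \ref{t:admissible}, its proof by pull-backs, and the resulting reduction.

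\section{Filling solid tori}\label{s:filling}

Let $D\subset\R^2$ be the closed unit disk and $\Ss^1=\R/\Z$. A \emph{tube} for a plane field $\xi$ is an embedding of $D\times\Ss^1$ in $M$ whose circles $\{q\}\times\Ss^1$ are transverse to $\xi$. A \emph{tube system} is a finite family of disjoint tubes whose interiors cover the defect of $\xi$.

\begin{proposition}\label{p:fill}
To each plane field $\xi$ with a tube system $W$ one can assign a path component $[\xi,W]$ of $\FF(M)$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\xi_s$ and $W_s$ vary continuously with $s\in[0,1]$, and the defect of the family $(\xi_s)$ lies in the interiors of the tubes, then $[\xi_s,W_s]$ is constant.
\item Deleting a tube on which $\xi$ is integrable does not change $[\xi,W]$, and $[\xi,\varnothing]$ contains $\xi$.
\item The foliations in $[\xi,W]$ are homotopic to $\xi$ as plane fields.
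\end{enumerate}
\end{proposition}

Let $\DD$ be the group of smooth increasing diffeomorphisms of $\R$ that commute with $z\mapsto z+1$, and let $T_c$ be the translation by $c$.

\begin{theorem}[Herman {\cite[Corollaire 5.2, p.~127]{He}}]\label{t:herman}
Put $\mu=(1+\sqrt5)/2$. Each $f\in\DD$ can be written as $T_{\lambda_f}\circ g_f^{-1}\circ T_\mu\circ g_f$, where $(\lambda_f,g_f)\in\R\times\DD$ depends continuously on $f$ and equals $(-\mu,\id)$ for $f=\id$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{p:fill}]
\emph{A model.} On the half-disk $\{\pm x\ge0\}\subset D$, let $(r,\theta)$ be polar coordinates centered at $(\pm\frac12,0)$. Let $b_\pm$ be a form $h_\pm(\theta)\,d\theta$ of total integral $1$, supported in a narrow sector pointing towards $(\pm1,0)$. Let $a(r)\in[0,1]$ be equal to $1$ near $0$ and for $r\ge\frac14$, and vanish only at $r=\frac18$, to infinite order. Given $c_\pm\in\R$ and $g_\pm\in\DD$, consider over this half-disk the form
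\[
\omega=a(r)\,\Omega+(1-a(r))\,dr,\qquad
\Omega=\begin{cases}g_\pm'(z)\,dz&\text{if }r<\frac18,\\ g_\pm'(z)\,dz-c_\pm b_\pm&\text{if }r>\frac18.\end{cases}
\]
It is smooth and nonsingular, and $\omega(\partial_z)\ge0$. It is integrable because $\Omega$ is closed. Near $x=0$ its kernel is $\ker dz$, so the two halves define a foliation of $D\times\Ss^1$.

Near the boundary this foliation is transverse to $\partial_z$. Its holonomy in $\DD$ along $\partial D$, counterclockwise from $q_0=(0,-1)$, is $(g_-^{-1}T_{c_-}g_-)\circ(g_+^{-1}T_{c_+}g_+)$. Taking $(c_-,g_-)=(\lambda_f,\id)$ and $(c_+,g_+)=(\mu,g_f)$ gives a foliation $S_f$ with holonomy $f$, depending continuously on $f$.

\emph{Fillings.} A \emph{gauge transformation} is a diffeomorphism $G(q,z)=(q,G_q(z))$ with $G_q\in\DD$ and $G_{q_0}=\id$. These form a convex set. In a tube of $W$, the field $\xi$ is integrable over a collar of $\partial D$, with some holonomy $f$. Since $S_f$ has the same holonomy, comparing parallel transports from $q_0$ gives a unique gauge transformation $G$ over a thin collar that carries $S_f$ to $\xi$. Its germ along $\partial D$ extends to $D$, as $\chi G+(1-\chi)\id$ for a cut-off function $\chi(q)$.

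Replace $\xi$ in each tube by the image of $S_f$ under such an extension. The result is a foliation of $M$. The extensions form a convex set, so its path component is well defined; this is $[\xi,W]$.

Under the hypothesis of (i), one collar and one $\chi$ serve for all $s$, so the construction is continuous in $s$. This proves (i). The filling is nowhere negatively transverse to $\partial_z$, so linear interpolation of defining forms proves (iii).

For (ii), suppose that $\xi$ is integrable on the tube. Then $f=\id$, and $\xi$ is the image of $\ker dz$ under a gauge transformation. Deform $S_\id$ to $\ker dz$ by first taking $c_\pm=\pm s\mu$ with $s$ going from $1$ to $0$, and then moving $a$ linearly to the constant $1$. All these foliations have trivial holonomy along $\partial D$. The construction above, applied to them, joins the filling to an image of $\ker dz$ that agrees with $\xi$ near the boundary. By convexity of the set of extensions, this image is in turn joined to $\xi$. Both paths consist of foliations equal to $\xi$ near the boundary.
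\end{proof}

\section{Flexibility along admissible paths}\label{s:admissible}

In this section we prove Theorem \ref{t:admissible}. We first show that a plane field whose defect lies in suitable boxes determines a path component of $\FF(M)$. We then explain how to confine the defect of a family to such boxes.

We will repeatedly use the identity $\Phi^*\alpha\wedge d\Phi^*\alpha=\Phi^*(\alpha\wedge d\alpha)$ for a smooth map $\Phi$ between $3$-manifolds. If $\Phi^*\alpha$ is nonsingular, it shows that
\begin{equation}\label{e:pull}
\text{the defect of $\Phi^*\xi$ lies in }\ \Phi^{-1}(\text{defect of }\xi)\ \cap\ \supp(\text{Jacobian of }\Phi).
\end{equation}
The same holds for families.

\subsection{From boxes to tubes}

\begin{definition}
A \emph{box} for $\xi$ is a subset $D\times[0,\frac12]$ of a chart of $M$ with coordinates $(q,z)$, such that $\partial_z$ is transverse to $\xi$, and $\xi=\ker dz$ near the two caps $D\times\{0,\frac12\}$. A \emph{box system} is a finite family of disjoint boxes $B_k$ whose interiors cover the defect. A \emph{completion} of it is a family of disjoint tubes $W_k$ whose restrictions to $D\times[0,\frac12]$ are the $B_k$.
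\end{definition}

\begin{lemma}\label{l:complete}
Let $X$ be a divergence free vector field on $M$, transverse to $\xi$ wherever it is nonzero. If $X$ is a positive multiple of $\partial_z$ near each box of a box system, then this system has a completion.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, some orbit segment leaves $B_k$ through its top cap and first returns through its bottom cap. It crosses the other boxes finitely many times, along vertical segments. Near the caps, any arc along which $z$ increases is transverse to $\xi$. Using this freedom just above and just below the boxes, push these vertical segments sideways out of their boxes, and move the two ends of the arc onto the axis $q=0$ of $B_k$. Close the arc up with this axis.

After a small perturbation we have disjoint closed transversals, the $k$-th of which meets the boxes only along the axis of $B_k$. Thicken them to thin disjoint tubes, given by $(q,z)\mapsto(\eta q,z)$ in the chart of $B_k$ for $z$ near $[0,\frac12]$. Finally replace the small constant $\eta$ by a function of $z$ that equals $1$ on $[0,\frac12]$ and varies only very close to the caps, where $\xi=\ker dz$.
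\end{proof}

\begin{lemma}[Siphon]\label{l:siphon}
If $W$ and $W'$ are completions of the same box system, then $[\xi,W]=[\xi,W']$.
\end{lemma}

\begin{proof}
Choose points $q_k\in\Int D$. By Sard's theorem there are $q_k'\in\Int D$ such that all the circles $W_k(\{q_k\}\times\Ss^1)$ and $W'_k(\{q'_k\}\times\Ss^1)$ are disjoint. Restricting $W_k$ and $W_k'$ to small round disks $E_k$ and $E_k'$ about these points gives families of tubes $V$ and $V'$, all disjoint. We will move the defect from $V$ to $V'$.

Work in one box and drop the index. Identify $\Int D$ with $\R^2$ so that the defect lies over $(-1,1)^2$. Let $\sigma_0\colon\R\to\R$ be smooth and nondecreasing, equal to the identity outside $[-3,3]$ and to $2$ on $[-1,2]$. Put $\sigma_s(x)=(1-s)\sigma_0(x)-s\sigma_0(-x)$ and
\[
\psi_s(x,y)=\big(x+\chi(y)(\sigma_s(x)-x),\,y\big),\qquad s\in[0,1],
\]
where $\chi$ has compact support and equals $1$ on $[-1,1]$. Each $\sigma_s$ is constant on $[-1,1]$. Hence the points at which $\psi_s$ has nonzero Jacobian and takes a value in $(-1,1)^2$ lie in the two rectangles
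\[
Q=[-3,-1]\times[-1,1],\qquad Q'=[1,3]\times[-1,1].
\]
They lie in $Q$ for $s=0$, and in $Q'$ for $s=1$.

Choose a compactly supported diffeomorphism $h$ of $\R^2$ with $h(\Int E)\supset Q$ and $h(\Int E')\supset Q'$. Let $\xi^s$ be obtained by pulling $\xi$ back by $(\psi_s\circ h)\times\id$ in every box. It is transverse to $\partial_z$ and agrees with $\xi$ near the boundaries of the boxes. By \eqref{e:pull}, the defect of $(\xi^s)$ lies inside $V\cup V'$, that of $\xi^0$ inside $V$, and that of $\xi^1$ inside $V'$. Proposition \ref{p:fill} now gives
\[
[\xi,W]=[\xi^0,W]=[\xi^0,V]=[\xi^0,V\cup V']=[\xi^1,V\cup V']=[\xi^1,V'].
\]
The first equality comes from linear interpolation in the boxes, and the second from shrinking $D$ to $E_k$ through round disks. In the same way, $[\xi,W']=[\xi^1,V']$.
\end{proof}

\subsection{Confining the defect}

Let $(\xi_t)_{t\in\R}$ be a continuous family of plane fields and $(X_t)$ a smooth family of vector fields. Let $U\subset\R\times M$ be the open set where $X\ne0$. A \emph{flow chart} is an open subset of $U$ with coordinates $(t,q,z)\in\R\times\R^2\times\R$, where $t$ is the parameter and $X=\partial_z$. Flow charts cover $U$.

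A \emph{block} in a flow chart is a set $R\times E=\{(t,z)\in R,\ q\in E\}$, where $R=J\times I$ is a compact rectangle and $E$ is a closed round disk. It is a \emph{hole} if $\xi_t=\ker dz$ near $\partial R\times E$. When $X$ is transverse to $\xi$, the slices of a hole are boxes, up to affine reparametrization, and the defect avoids these slices when $t$ is close to $\partial J$.

\begin{proposition}\label{p:confine}
Suppose that $X$ is transverse to $\xi$ on $U$ and that the defect of $(\xi_t)$ is a compact subset of $U$. Then the family can be deformed in a compact subset of $U$, keeping $X$ transverse, so that its defect is covered by the interiors of finitely many disjoint holes.
\end{proposition}

The deformation comes from the following map, which does not depend on the plane fields. We write $w=(t,z)$.

\begin{lemma}\label{l:model}
For every $\eps>0$ there are a smooth map $\R^2\times\R^2\to\R^2$, $(w,q)\mapsto\varphi_w(q)$, and a locally finite family of disjoint blocks of diameter less than $\eps$, such that:
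\begin{enumerate}[label=(\alph*),nosep]
\item $|\varphi_w(q)-q|<\eps$ and $|\partial_z\varphi_w(q)|<\eps$ everywhere;
\item the function $(w,q)\mapsto\det D\varphi_w(q)$ is supported in the interiors of the blocks;
\item near $\partial R\times E$, for each block $R\times E$, the value $\varphi_w(q)$ does not depend on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity $\lambda_1,\dots,\lambda_m$ on $\R^2/\Z^2$, with $\lambda_j$ supported in the interior of a coordinate square $R_j$ of side $\frac12$. Take functions $\chi_j\colon\R^2/\Z^2\to[0,1]$ equal to $0$ on $\supp\lambda_j$ and to $1$ near $\partial R_j$. Read the index $j\in\Z$ modulo $m$, and regard these as periodic functions of $w$. With $b$ a bump function of integral $1$ supported in $[-\frac16,\frac16]$, set
\[
\psi_w(x,y)=\Big(\int_0^x\sum_{j\in\Z}m\lambda_j(w)\,b(s-j)\,ds,\ \int_0^y\sum_{k\in\Z}b(s-k)\,ds\Big).
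\]
On the unit square $C$ centered at $c=(j,k)\in\Z^2$, its Jacobian is
\begin{equation}\label{e:jac}
\det D\psi_w(x,y)=m\lambda_j(w)\,b(x-j)\,b(y-k).
\end{equation}
The blocks are the products of a lift of $R_j$ with the disk of radius $\frac13$ about $(j,k)$. They are disjoint, and their interiors contain the support of \eqref{e:jac}.

To obtain (c), let $\beta\colon\R^2\to[0,1]$ be supported in $(-\frac12,\frac12)^2$ and equal to $1$ near the disk of radius $\frac13$ about $0$. On $C$ define
\[
\kappa_w(q)=q+\chi_j(w)\,\beta(q-c)\,(c-q),\qquad \varphi_w=\psi_w\circ\kappa_w .
\]
The map $\kappa_w$ sends $C$ into itself. Either $\lambda_j(w)=0$, and then $\det D\psi_w$ vanishes on $C$, or $\chi_j(w)=0$, and then $\kappa_w=\id$ on $C$. So $\varphi_w$ has the same Jacobian as $\psi_w$, which gives (b). Near $\partial R\times E$ we have $\kappa_w(q)=c$, which gives (c).

Finally, $\varphi_w(q)-q$ is periodic in all four variables, because $\sum_{j=1}^m\lambda_j=1$. It is therefore bounded, and so is its $z$-derivative. Replacing $\varphi_w(q)$ by $\eta^2\varphi_{w/\eta}(q/\eta^2)$ for small $\eta$, and rescaling the blocks accordingly, gives (a) and the bound on diameters.
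\end{proof}

\begin{proof}[Proof of Proposition \ref{p:confine}]
Cover the defect by flow charts $V_1,\dots,V_n$. We proceed in $n$ steps. Before step $i$, we have finitely many disjoint holes, with union $H$, and the defect is the union of a compact subset of $\Int H$ and a compact set
\[
K\subset(V_i\cup\dots\cup V_n)\setminus H .
\]
Initially $H$ is empty, and after step $n$ the set $K$ will be empty.

Put $V=V_i\setminus H$. Choose a compact set $A\subset V$ such that $K$ lies in the open set $O=\Int A\cup V_{i+1}\cup\dots\cup V_n$. Choose a function $\rho$ with values in $[0,1]$, compactly supported in $V$ and equal to $1$ near $A$. In the coordinates of $V_i$, define
\[
\Phi_s(t,q,z)=\big(t,\ q+s\,\rho(t,q,z)\,(\varphi_{(t,z)}(q)-q),\ z\big),\qquad s\in[0,1],
\]
and extend it by the identity. By (a), $\Phi_s\to\id$ and $\partial_z\Phi_s\to\partial_z$ uniformly as $\eps\to0$. So for small $\eps$:
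\begin{itemize}[nosep]
\item $\Phi_s$ is well defined, maps $V$ into $V$, and $\Phi_1^{-1}(K)\subset O$;
\item the pull-backs $\Phi_s^*\xi$, taken for each fixed $t$, are plane fields transverse to $X$ on $U$;
\item the finitely many blocks that meet $A$ lie in the interior of $\{\rho=1\}$.
\end{itemize}

Replace $\xi$ by $\Phi_1^*\xi$. Nothing changes near $H$. By (c), the blocks that meet $A$ are now holes, and we add them to our collection. By (b) and \eqref{e:pull}, the new defect avoids their boundaries, and its intersection with $A$ lies in their interiors. The part of the new defect outside all the holes is thus compact and disjoint from $A$. By \eqref{e:pull} again it lies in $\Phi_1^{-1}(K)\subset O$, hence in $V_{i+1}\cup\dots\cup V_n$.
\end{proof}

\subsection{Proof of Theorem \ref{t:admissible}}

Let $(\xi_t)_{t\in[0,1]}$ be an admissible path between two foliations. Extend it to $t\in\R$ by constants; the defect remains compact. Fix a volume form on $M$.

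Let $(t_0,p)$ be a point of the defect. Thickening a closed transversal through $p$ gives a tube around $p$, which is a tube for $\xi_t$ for all $t$ near $t_0$. If the volume form reads $v(q,z)\,dq\,dz$ in this tube, then $\chi(t)\beta(q)\,v^{-1}\partial_z$ is divergence free for any bump functions $\chi,\beta\ge0$. A finite sum of such fields is a family $X_t$ of divergence free fields which is nonzero on the defect, and transverse to $\xi_t$ wherever it is nonzero.

Apply Proposition \ref{p:confine}, and keep the notation $\xi_t$ for the result. For each $t$ the slices of the holes form a box system. By Lemmas \ref{l:complete} and \ref{l:siphon}, it determines a path component $c(t)$ of $\FF(M)$. For $|t|$ large there are no holes and $\xi_t$ is one of the two given foliations. It remains to see that $c$ is locally constant.

Fix $t_0$, and consider the holes with $t_0\in\Int J$. For $t$ near $t_0$ the defect avoids all other holes, so these may be ignored, by Proposition \ref{p:fill}(ii). The remaining boxes move smoothly with $t$. By isotopy extension and openness of transversality, a completion at time $t_0$ extends to a continuous family of completions for $t$ near $t_0$. Proposition \ref{p:fill}(i) then shows that $c$ is constant near $t_0$.\qed

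\section{From tame foliations to taut plane fields}\label{s:tame}

A plane field is \emph{taut} if every point of $M$ lies on a closed transversal (see \cite{Ma} for equivalent conditions). Any path of taut plane fields is admissible. Theorem \ref{t:tame} therefore follows from Lemmas \ref{l:generic} and \ref{l:unroll} below.

\subsection{Taut plane fields}

\begin{lemma}\label{l:spread}
Let $\gamma\colon[0,1]\to M$ be a smooth path tangent to $\xi=\ker\alpha$. If $\gamma(0)$ lies on a closed transversal, or if $\alpha\wedge d\alpha\ne0$ at $\gamma(0)$, then $\gamma(1)$ lies on a closed transversal.
\end{lemma}

\begin{proof}
In the first case, take a transverse vector field tangent to the closed transversal, with flow $\phi^z$. The pull-back of $\alpha$ by $(s,z)\mapsto\phi^z(\gamma(s))$ is positive on $\partial_z$ and has $z=0$ as an integral curve. After a change of the coordinate $z$, it is a positive multiple of $dz$ near this curve. Replace a short arc $\{0\}\times[-\delta,\delta]$ of the closed transversal by a graph $s=s(z)$ with the same ends that passes through $(1,0)$.

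In the second case, Darboux's theorem gives $\alpha=dz+r^2d\theta$ near $\gamma(0)$. A radius joins $\gamma(0)$ to a small horizontal circle. The radius is tangent to $\xi$ and the circle is transverse, so the first case, applied twice, concludes.
\end{proof}

\begin{lemma}\label{l:generic}
In each component of $\PP(M)$, the taut plane fields form a nonempty path-connected set.
\end{lemma}

\begin{proof}
Tautness is an open condition, since a taut plane field has finitely many tubes whose interiors cover $M$. So it suffices to show that a generic smooth path consists of taut plane fields.

In local coordinates, $\xi_t$ is spanned by $Y=\partial_x+a\partial_z$ and $Y'=\partial_y+b\partial_z$, and $\alpha_t\wedge d\alpha_t\ne0$ exactly where $h=Yb-Y'a$ is nonzero. The expression $Y^jh$ is the sum of $\partial_x^{j+1}b$ and of terms involving no $\partial_x^ib$ with $i>j$. Hence the equations $h=Yh=\dots=Y^4h=0$ define a submanifold of codimension $5$ in the space of $5$-jets. Finitely many coordinate systems suffice to describe all planes of $TM$ in this way.

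Since $[0,1]\times M$ has dimension $4$, Thom's transversality theorem shows that a generic path avoids all these submanifolds. Then $h$ does not vanish identically on any orbit of $Y$, and Lemma \ref{l:spread} shows that every $\xi_t$ is taut.
\end{proof}

\begin{remark}\label{r:wood}
This also reproves Wood's theorem. Any plane field is homotopic to a taut one, which has a transverse divergence free field $X$ as in the proof of Theorem \ref{t:admissible}. The proof of Proposition \ref{p:confine}, with $t$ frozen at $0$, deforms it into a plane field with a box system vertical for $X$. Now apply Lemma \ref{l:complete} and Proposition \ref{p:fill}(iii).
\end{remark}

\subsection{Removing the torus leaves}

\begin{theorem}\label{t:tori}
Let $\tau\in\FF(M)$.
\begin{enumerate}[label=(\roman*),nosep]
\item \textup{(Novikov \cite{No}, Goodman \cite{Go})} Every leaf that is not a torus meets a closed transversal.
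\item \textup{(Haefliger \cite{Ha}; see \cite[Chapter 6]{CC})} The union of the torus leaves is compact.
\end{enumerate}
\end{theorem}

For a smooth map $u\colon[-1,1]\to\R^2$, let $\xi_u$ be the plane field on $N=\T^2\times[-1,1]$ with equation
\[
dz-u_1(z)\,dx_1-u_2(z)\,dx_2=0 .
\]
It is integrable exactly where $\det(u,u')=0$. If $u(z)\neq0$, every point of $\T^2\times\{z\}$ lies on a linear closed transversal in that torus.

\begin{definition}\label{d:tame}
A torus leaf is \emph{tame} if it has a neighbourhood $N$ in which the foliation is $\xi_u$, with $u$ vanishing only at $0$. A foliation is \emph{tame} if all its torus leaves are.
\end{definition}

Every other leaf that meets $N$ accumulates on $\T^2\times\{0\}$, and so is not compact. By Theorem \ref{t:tori}(ii), a tame foliation has finitely many torus leaves.

\begin{lemma}\label{l:unroll}
Every tame foliation $\tau$ is joined to a taut plane field by an admissible path.
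\end{lemma}

\begin{proof}
Choose disjoint neighbourhoods $N$ of the torus leaves, and view $u$ as complex valued. By integrability, its argument is a constant $\theta_\pm$ on $\{\pm z>0\}$. Let $\beta\colon\R\to[0,1]$ be supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\kappa\ge0$ be equal to $1$ near $\pm1$ and vanish only at $0$, to infinite order. Deform $u$ in three stages, each parametrized by $s\in[0,1]$.
\begin{enumerate}[nosep]
\item Multiply $u$ by $1-s+s\kappa$. It is then flat at $0$.
\item On $\{z\ge0\}$, multiply $u$ by $\exp\big(is(\theta_--\theta_+)\beta(z)\big)$. This preserves smoothness, by flatness. The argument is then $\theta_-$ on both sides of $0$, for $|z|\le\frac12$.
\item Add $s\beta(2z)e^{i\theta_-}$. The resulting function has no zero.
\end{enumerate}
The defect of this path lies in the regions $\{\frac12\le z<1\}$, where $u$ never vanishes. So the path is admissible.

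Let $\xi$ be its endpoint. Every point of an $N$ lies on a closed transversal of $\xi$. Moreover, any two points of $N$ are joined by a transverse path in $N$. Indeed, let $z(s)$ be affine on $[0,1]$ and solve $x'(s)=v-Cu(z(s))$, where $C$ is large and $v\in[0,1]^2$ is chosen so as to reach the desired endpoint in $\T^2$. The defining form takes the value $z'+C|u|^2-u\cdot v>0$ on this path.

A point $p$ outside the sets $N$ lies on a closed transversal of $\tau$, by Theorem \ref{t:tori}(i) and Lemma \ref{l:spread}. Follow it from $p$. On entering some $N$, go by a $\xi$-transverse path in $N$ to the point where it leaves this $N$ for the last time, and continue. This gives a loop through $p$ transverse to $\xi$.
\end{proof}

\section{Density of tame foliations}\label{s:density}

We now prove Theorem \ref{t:density}. We translate the problem into one about commuting germs, solve it on one side of one torus leaf, and conclude by compactness.

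\subsection{Holonomy near a torus leaf}

Let $T=\T^2\times\{0\}$ be a leaf of $\tau$, in a neighbourhood $\T^2\times(-1,1)$ whose intervals are transverse to $\tau$. For small $s$, the leaf through $(0,s)$ contains the graph of a function $x\mapsto Z(x,s)$, defined on a large ball of $\R^2$, with $Z(0,s)=s$. The \emph{holonomy} of $T$ is the commuting pair $f=Z(e_1,\cdot)$, $g=Z(e_2,\cdot)$. With $h_n=f^{n_1}g^{n_2}$ for $n\in\Z^2$, we have
\begin{equation}\label{e:equiv}
Z(x,s)=Z(x-n,h_n(s)).
\end{equation}
The common fixed points of $f$ and $g$ correspond to torus leaves that are graphs over $T$. Any other small $s$ has an infinite orbit between $0$ and $s$, so its leaf is not compact. A common fixed point, or the corresponding torus, is \emph{flat} if $f$ and $g$ are both infinitely tangent to the identity there.

The next lemma is a special case of results of \cite{BH,BF}.

\begin{lemma}\label{l:realize}
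Let $(\tilde f,\tilde g)$ be a commuting pair, $C^{k+1}$-close to $(f,g)$ and equal to it outside a compact interval $J$ near $0$. Then it is the holonomy, on the same transverse arc, of a foliation that is $C^k$-close to $\tau$ and agrees with $\tau$ along each of its leaves that misses $\{0\}\times J$. The two foliations differ only in a thin neighbourhood of $T$.
\end{lemma}

\begin{proof}
Take $\chi\ge0$ supported in $(-1,1)^2$ with $\sum_n\chi(x-n)=1$. For $x\in(-1,1)^2$ put
\[
\tilde Z(x,s)=\sum_{n\in\Z^2}\chi(x-n)\,Z(x-n,\tilde h_n(s)),\qquad \tilde h_n=\tilde f^{n_1}\tilde g^{n_2}.
\]
Only nine terms occur. We have $\tilde Z(0,s)=s$ and $\partial_s\tilde Z>0$, and $\tilde Z$ satisfies \eqref{e:equiv} with $\tilde h_n$ in place of $h_n$. So the graphs of the functions $\tilde Z(\cdot,s)$ define a foliation near $T$. By \eqref{e:equiv}, $\tilde Z$ is $C^{k+1}$-close to $Z$, and $\tilde Z(\cdot,s)=Z(\cdot,s)$ whenever $\tilde h_n(s)=h_n(s)$ for these nine values of $n$.
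\end{proof}

\begin{theorem}[see {\cite[\S2.1]{BE}} for these formulations]\label{t:szekeres}
Let $f$ and $g$ be commuting smooth increasing local diffeomorphisms of $\R$ that fix $a$.
\begin{enumerate}[label=(\roman*),nosep]
\item \textup{(Szekeres \cite{Sz}, Kopell \cite{Ko})} If $f(x)<x$ on $(a,b]$, then $f$ is, on $[a,b]$, the time one map of a $C^1$ vector field that is smooth and negative on $(a,b]$. To the right of $a$, the map $g$ belongs to its flow.
\item \textup{(Sternberg \cite{St}, Takens \cite{Ta})} If $f$ is not infinitely tangent to the identity at $a$, then near $a$ both maps belong to the flow of a smooth vector field with an isolated zero at $a$.
\end{enumerate}
\end{theorem}

If $f$ and $g$ are the time $t_1$ and $t_2$ maps of a smooth field $\nu$, then they are the holonomy of $\xi_u$ for $u=\nu\cdot(t_1,t_2)$. The holonomy determines the foliation near $T$ up to diffeomorphism: match the points $(x,Z(x,s))$ of the two foliations. Hence \emph{a torus leaf that is not flat is tame}. A flat one is tame as soon as it satisfies the following condition, since the two one-sided functions $u$ then fit together smoothly.
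\begin{itemize}
\item[$(*)$] On each side of $0$, the pair $(f,g)$ is nontrivial and belongs to the flow of a smooth vector field that is flat at $0$ and has no other zero nearby.
\end{itemize}

\subsection{Approximating flat germs}

\begin{lemma}\label{l:flat}
Let $(f,g)$ be a commuting pair, flat at $0$ and nontrivial on every interval $[0,\eps]$, and let $k\ge1$. There are arbitrarily small numbers $0<c<x_0$ and commuting pairs $(\tilde f,\tilde g)$, arbitrarily $C^k$-close to $(f,g)$ and equal to it outside $[0,x_0]$, with the following properties. The only common fixed points of $\tilde f$ and $\tilde g$ in $[0,x_0]$ are $0$ and $c$, and $(*)$ holds to the right of $0$ and on both sides of $c$.
\end{lemma}

The field of Theorem \ref{t:szekeres}(i) need not be $C^2$ at a flat point \cite{Se}. We will cut it off near a point where the displacement is maximal, because its derivatives are small there.

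\begin{proof}
We may exchange or invert $f$ and $g$. Let $\eps>0$ be small. The constants implicit in $O(\cdot)$ do not depend on $\eps$.

\emph{Choice of an interval.} Let $\delta>0$ be the maximum of $|h(x)-x|$ over $x\in[0,\eps]$ and $h\in\{f^{\pm1},g^{\pm1}\}$, attained at $x_0$. As the derivatives of these maps are close to $1$, we may assume that $f(x_0)\le x_0-\delta/2$. Put $\Delta=f-\id$ and $\ell=\delta^{1/(k+1)}$, so that $\delta=o(\ell)$.

Extended by zero to the left of $0$, the function $\Delta$ is smooth on $(-\infty,x_0]$. The Landau--Kolmogorov inequality on this half-line bounds $\|\Delta^{(j)}\|_\infty$ by a constant times $\|\Delta\|_\infty^{1-j/(k+1)}\|\Delta^{(k+1)}\|_\infty^{j/(k+1)}$. Thus
\begin{equation}\label{e:interp}
\Delta^{(j)}=O(\delta\ell^{-j})\quad\text{on }[0,x_0],\qquad 0\le j\le k.
\end{equation}
In particular $|\Delta|\ge\delta/4$ on $I=[c,x_0]$, where $c=x_0-\gamma\ell$ for some $\gamma>0$ independent of $\eps$.

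\emph{The vector field.} Let $a\in[0,c)$ be the largest fixed point of $f$ below $x_0$. Then $g(a)=a$. Otherwise, say $g(a)<a$; the points $g^n(a)$ are fixed by $f$ and decrease to a common fixed point $a'$. Theorem \ref{t:szekeres}(i), applied to $g$ at $a'$, shows that $f=\id$ just to the right of $a'$. By commutation $f=\id$ near $a$, a contradiction.

So $f$ and $g$ are the time $1$ and $\sigma$ maps of the field $\nu$ of Theorem \ref{t:szekeres}(i) on $[a,x_0]$; for $g$ this holds near $a$ and extends by commutation with $f$. We may assume $\sigma\ge0$. We claim that
\begin{equation}\label{e:claim}
\delta=O(|\nu|)\quad\text{and}\quad\nu^{(j)}=O(\delta\ell^{-j})\quad\text{on }I,\qquad 0\le j\le k.
\end{equation}

\emph{Proof of \eqref{e:claim}.} Write $\nu=e^w\Delta$ on $(a,x_0]$. If $\phi^s$ is the flow of $\nu$, then $\Delta/\nu=\int_0^1(\phi^s)'\,ds$, which tends to $\int_0^1f'(a)^s\,ds$ at $a$. So $w$ has a limit $w(a)=O(1)$. From $\nu\circ f=f'\nu$ and Taylor's formula,
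\[
\theta:=w-w\circ f=\log\frac{\Delta\circ f}{f'\Delta}
=\log\Big(1+\frac{\Delta}{f'}\int_0^1(1-s)\,f''(x+s\Delta)\,ds\Big)=\Delta\Theta,
\]
where $\Theta$ is smooth near $0$ and depends only on $f$. Now
\begin{equation}\label{e:series}
w=w(a)+\sum_{i\ge0}\theta\circ f^i\qquad\text{and}\qquad\sum_{i\ge0}|\Delta(f^i(x))|=x-a\le1,
\end{equation}
the latter series converging uniformly. Hence $w=O(1)$.

Consider the operators $L_0=\frac\ell\delta\Delta\frac d{dx}$ and $L=\frac\ell\delta\nu\frac d{dx}=e^wL_0$. For $1\le j\le k$, the function $L_0^j\theta$ is $(\ell/\delta)^j\Delta$ times a sum of products. Each product has $j$ factors $\Delta^{(i)}$, of total order at most $j$, and one factor $\Theta^{(i)}$. So $L_0^j\theta=O(|\Delta|)$, by \eqref{e:interp}.

Next, $L^j\theta$ is a combination of $L_0\theta,\dots,L_0^j\theta$ whose coefficients are polynomials in $e^w,Lw,\dots,L^{j-1}w$. If these are $O(1)$, then $L^j\theta=O(|\Delta|)$. Since $L$ commutes with composition by $f$, we may then differentiate \eqref{e:series} term by term:
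\[
L^jw=\sum_{i\ge0}(L^j\theta)\circ f^i=O(1).
\]
By induction, this holds on $(a,x_0]$ for all $1\le j\le k$.

On $I$, use the variable $y=x/\ell$ and put $v=\Delta/\delta$. Then $L=e^wv\frac d{dy}$, we have $|v|\ge\frac14$, and the $y$-derivatives of $v$ up to order $k$ are $O(1)$. By induction on the order, the same bound holds for the $y$-derivatives of $w$, and hence for those of $\nu/\delta=e^wv$. This proves \eqref{e:claim}.

\emph{Cutting off.} Since $g$ moves $x_0$ by at most $\delta$, \eqref{e:claim} gives $\sigma=O(1)$. Fix a function $\chi$ on $[0,1]$ that is flat at $0$, positive elsewhere, and equal to $1$ on $[\frac12,1]$. On $I$, put $\tilde\nu=\chi\big(\frac{x-c}{\gamma\ell}\big)\nu$. On $[0,c]$, let $\tilde\nu$ be any field of $C^k$ norm at most $\ell$ that is negative on $(0,c)$ and flat at both ends. By \eqref{e:claim}, the $C^k$ norm of $\tilde\nu$ is $O(\delta\ell^{-k})=O(\ell)$.

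Define $\tilde f$ and $\tilde g$ as the time $1$ and $\sigma$ maps of $\tilde\nu$ on $[0,x_0]$, and as $f$ and $g$ elsewhere. Since $\tilde\nu=\nu$ on $[x_0-2\delta,x_0]$, they agree with $f$ and $g$ on $[x_0-\delta,x_0]$. They are therefore smooth and commute. As $\eps\to0$, all four maps become $C^k$-close to the identity on $[0,x_0]$. The remaining properties hold by the choice of $\tilde\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{t:density}}

Fix $\tau\in\FF(M)$ and $k$. We make $\tau$ tame by two perturbations, each arbitrarily $C^k$-small.

\emph{Reduction to finitely many flat tori.} Flatness is a closed condition, so the union $\Lambda$ of the flat tori is compact by Theorem \ref{t:tori}(ii). For each flat torus $T$, choose flat points $c_-\le0\le c_+$ of its holonomy, very close to $0$, with $c_\pm\ne0$ whenever flat points accumulate on $0$ from that side. The slab between the two corresponding tori contains a neighbourhood of $T$ in $\Lambda$. Cover $\Lambda$ by finitely many such slabs, and cut them along all of their boundary tori. We obtain finitely many slabs with disjoint interiors, some possibly reduced to a torus.

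Each nondegenerate slab corresponds to an interval $[c,c']$ with flat ends, on which the holonomy $(f,g)$ of some $T$ is as $C^{k+1}$-close to the identity as we wish. Replace $(f,g)$ there by $(h,\id)$, where $h$ is the time one map of a small vector field that is flat at $c$ and $c'$ and nonzero in between. Lemma \ref{l:realize} realizes these changes, each within its own slab. No compact leaf remains in the interiors of the slabs, so only finitely many flat tori are left.

\emph{Taming the flat tori.} The holonomy is now nontrivial on each side of each flat torus, since otherwise flat tori would accumulate on it. Apply Lemma \ref{l:flat}, with $k+1$ in place of $k$, and Lemma \ref{l:realize} on each of these sides, in thin collars with disjoint interiors. Every flat torus of the resulting foliation is one of the previous ones, or corresponds to one of the new points $c$. All of them satisfy $(*)$ and are therefore tame. The other torus leaves are not flat, so they are tame too.\qed

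\end{document}
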